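# All moments and the exact size tail of the random two-component spanning forest in dimensions four and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kassel, Kenyon and Wu computed the first two moments of the size of the floating component of a uniform two-component spanning forest. For every $d\ge4$ we find the asymptotics of all moments, including the constants. We also find the exact tail of the size in infinite volume. In $\mathbb Z^4$, the tree of the origin in the $0$-wired spanning forest has at least $m$ vertices with probability asymptotic to $g(0)^{-1}\sqrt{12\log m/(\pi^3m)}$, where $g$ is the Green function of simple random walk.

## 1. Introduction

Let $D\subset\mathbb R^d$ be a bounded Lipschitz domain and let $A_n=nD\cap\mathbb Z^d$. Wire $\mathbb Z^d\setminus A_n$ into one vertex $\partial$ and choose a uniform two-component spanning forest. Its *floating component* $\Sigma_n$ is the one not containing $\partial$.

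Conditioned to contain a vertex far from the boundary, and seen from that vertex, $\Sigma_n$ converges locally to the component $\mathfrak T$ of the origin in the $0$-wired uniform spanning forest. For $d\ge3$, $\mathfrak T$ is almost surely finite [JR].

### Previous results

- Kassel, Kenyon and Wu [KKW] computed the one- and two-point functions of $\Sigma_n$ and the asymptotics of $\mathbb E|\Sigma_n|$ and $\mathbb E|\Sigma_n|^2$. They asked whether the three-point function can be expressed through the Green function.
- For $d=2$, $\mathbb E|\Sigma_n|^k\sim C_kn^{2k-2}$ for all $k\ge2$ [KK, KKW]. For $d=3$, $\mathbb P(|\mathfrak T|\ge m)=m^{-1/3+o(1)}$ [LLS].
- For $d\ge5$, Hutchcroft [H] proved $\mathbb P(|\mathfrak T|\ge m)\asymp m^{-1/2}$.
- For $d=4$, Hutchcroft and Sousi [HS, §1.1–1.2] proved $\mathbb P(|\mathfrak T|\ge m)\le m^{-1/2}(\log m)^{1/2+o(1)}$, and the same upper bound for sandpile avalanches. Their lower bound, which comes from the past of the origin, is $cm^{-1/2}(\log m)^{1/6}$. They expected, but did not prove, that for $\mathfrak T$ the $o(1)$ can be removed and a matching lower bound holds.
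- Liu [Liu] recently found the local scaling limit of the *infinite* uniform spanning tree of $\mathbb Z^4$, using truncated moments in intrinsic balls.

### New results

From now on $d\ge4$. Let $S$ be simple random walk, started at $0$ unless indicated otherwise, and let $g(x)=\sum_{v\ge0}\mathbb P(S_v=x)$. Let $\gamma_v=\mathrm{LE}(S[0,v])$ be the chronological loop-erasure, for $0\le v\le\infty$. We identify paths with their vertex sets when convenient. For a set $V\ni0$ put
$$\alpha(V)=\mathbb P(S[1,\infty)\cap V=\emptyset),\qquad \beta(V)=\mathbb P(S[0,\infty)\cap V=\{0\}),\qquad F(V)=\alpha(V)^2\beta(V).$$
For $t\ge2$ define
$$\lambda(t)=\frac{\pi^2}{12\log t}\quad(d=4),\qquad\qquad \lambda(t)=\mathbb E F(\gamma_\infty)\quad(d\ge5).$$
The second quantity is a positive constant, because two independent walks in $d\ge5$ avoid each other with positive probability.

Let $B$ be Brownian motion with generator $\frac1{2d}\Delta$, let $\tau$ be its exit time from $D$, and put $\mathcal G\phi(x)=\mathbb E_x\int_0^\tau\phi(B_t)\,dt$. For a bounded continuous $f\ge0$ on $\mathbb R^d$ define
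$$u_1=\mathcal Gf,\qquad u_j=\frac12\sum_{i=1}^{j-1}\binom ji\mathcal G(u_iu_{j-i})\quad(j\ge2).\tag{1}$$
Write $\Sigma_n(f)=\sum_{x\in\Sigma_n}f(x/n)$.

**Theorem 1.** *For every $d\ge4$ and $k\ge2$,*
$$\lim_{n\to\infty}\frac{\mathbb E[\Sigma_n(f)^k]}{\lambda(n^2)^{k-2}\,n^{4k-6}}=\frac2{|D|}\int_Df\,u_{k-1}.$$
*If $x_n/n\to x\in D$, then for every $j\ge1$,*
$$\lim_{n\to\infty}\frac{\mathbb E[\Sigma_n(f)^j\mid x_n\in\Sigma_n]}{\lambda(n^2)^{j-1}\,n^{4j-2}}=\frac{u_j(x)}{g(0)}.$$

The cases $k=2$ and $j=1$ are those of [KKW]. As an example, for the unit ball of $\mathbb R^4$ and $f=1$ we have $u_1=1-|x|^2$, so
$$\mathbb E|\Sigma_n|^3\sim\frac{\pi^2}{120}\,\frac{n^6}{\log n}.$$

By polarization, Theorem 1 gives the weak limit of every $k$-point function. Since $\int fu_2=\int(\mathcal Gf)^3$, the limit for $k=3$ has density $\frac2{|D|}\int_D\mathcal G(x,w)\mathcal G(y,w)\mathcal G(z,w)\,dw$. This answers the three-point question of [KKW] asymptotically for $d\ge4$.

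**Theorem 2.** *For every $d\ge4$, as $m\to\infty$,*
$$\mathbb P(|\mathfrak T|\ge m)\sim\frac1{g(0)}\sqrt{\frac2{\pi\,\lambda(\sqrt m)\,m}}.$$
*Moreover, $|\Sigma_n|$ converges in law to a finite random variable $Z$, whose law does not depend on $D$, and*
$$\mathbb P(Z\ge m)\sim\frac23\sqrt{\frac2{\pi\,\lambda(\sqrt m)}}\;m^{-3/2}.$$
*In dimension four, $2/(\pi\lambda(\sqrt m))=12\pi^{-3}\log m$.*

**Corollary 3.** *In the uniform recurrent sandpile on $\mathbb Z^4$, adding a grain at the origin causes at least $m\ge2$ topplings with probability at most $C\sqrt{(\log m)/m}$.*

Theorem 2 replaces the bounds on $|\mathfrak T|$ in [H] and [HS] by asymptotic equalities. Corollary 3 removes the $o(1)$ from the avalanche size bound of [HS]. We do not prove a matching lower bound for avalanches.

### Method and credit

We add one branch at a time with Wilson's algorithm and follow the equilibrium measure of the exposed tree. Building the tree in this way, with capacity as a clock, goes back to Peres and Revelle [PR] and Schweinsberg [Sch]. The reversed insertion identity (10) and the constant $\pi^2/12$ also appear in [Liu]. The constant comes from Lawler, Sun and Wu [LSW]. Markering [M] proved a law of large numbers for the capacity of loop-erased walk, and we use his formula for capacity increments.

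Two further ingredients give the theorems. The first is a set of estimates valid for *every* exposed set, which makes truncation unnecessary (Lemma 6 and Proposition 9). The second is a lower-tail bound for the volume attached to an arbitrary set, in terms of its capacity alone (Lemma 10).

## 2. Quoted results

For finite $K\subset\mathbb Z^d$, let $H_K=\min\{v\ge0:S_v\in K\}$ and
$$e_K(z)=\mathbf 1_{z\in K}\,\mathbb P_z(S[1,\infty)\cap K=\emptyset),\qquad \operatorname{cap}K=\sum_ze_K(z).$$
Non-integer times are rounded down. Constants may depend on $d$ and on fixed data such as $D$, $f$ and the order of a moment.

**(Q1) Potential theory** [LL, Chapters 2, 4 and 6]. Capacity is monotone, subadditive and at most $|K|$. As $|y|\to\infty$,
$$\mathbb P_y(H_K<\infty,\ S_{H_K}=z)/g(y)\to e_K(z).$$
The last visit to $K$ is at time $v$ and site $z$ with probability $\mathbb P_x(S_v=z)e_K(z)$. For $r\ge1$ we have $\sum_{v\ge r}\mathbb P_x(S_v=z)\le C_0r^{1-d/2}$, and hence
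$$\mathbb P_x(S[r,\infty)\cap K\ne\emptyset)\le C_0\,r^{1-d/2}\operatorname{cap}K.\tag{2}$$

**(Q2) Capacity of the range** [ASS]. For $d=4$ and $t\ge2$, $\mathbb E\operatorname{cap}S[0,t]\le Ct/\log t$.

**(Q3) Cut times.** Call $c$ a cut time if $S[0,c]\cap S[c+1,\infty)=\emptyset$. For fixed $0\le t_1<t_2$, the probability that $[t_1N,t_2N]$ contains a cut time tends to $1$ as $N\to\infty$. For $d=4$ see [La, Lemma 7.7.4]. For $d\ge5$, cut times of the two-sided walk have positive density by the ergodic theorem.

If $u\le c<v$ and $c$ is a cut time, then $\mathrm{LE}(S[u,v])$ is the concatenation of $\mathrm{LE}(S[u,c])$ and $\mathrm{LE}(S[c+1,v])$.

**(Q4) Reversal** [La, §7.2]. Fix a set of vertices, a length, and a self-avoiding path $\gamma$. Among paths of that length in that set, equally many have loop-erasure $\gamma$ and the reversal of $\gamma$.

**(Q5) Escape probabilities for $d=4$** [LSW, Theorem 1.5 and Proposition 2.5, arXiv numbering]. Let $\sigma_j$ be the first time that $|S|\ge e^j$, and let $\operatorname{hit}(V)=\mathbb P(S[0,\infty)\cap V\neq\emptyset)$. Then
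$$j\,\mathbb EF(\gamma_{\sigma_j})\to\frac{\pi^2}{24},\qquad \mathbb E\,\beta(\gamma_{\sigma_j})^2=O(j^{-2/3}).$$
In their notation, $\beta=Z_j$ and $\alpha=Z_j/G_j$. Moreover, the probability that $\operatorname{hit}(S[\sigma_{j-1},\sigma_j])\ge j^{-1}\log^4j$ decays faster than every power of $j$.

**(Q6) One-point function** [KKW]. Let $g_A$ be the Green function of $S$ killed on leaving $A$. Let $\kappa$ and $\kappa_2$ count the spanning trees and two-component spanning forests of the wired graph. Then $\mathbb P(x\in\Sigma_n)=\kappa\, g_{A_n}(x,x)/(2d\,\kappa_2)$.

Also $\kappa_2/\kappa\sim|A_n|/(4d)$. Indeed, [KKW, (1)] writes this ratio as a sum over edges of bounded terms, which tend to $(2d)^{-2}$ away from the boundary. Thus, uniformly in $x\in A_n$,
$$\mathbb P(x\in\Sigma_n)=(2+o(1))\,g_{A_n}(x,x)/|A_n|.\tag{3}$$

We also use Wilson's algorithm, including its cycle-popping form [W].

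## 3. Capacity estimates

For real $N\ge2$ put
$$b_N=N\lambda(N),\qquad s_N=\lceil N/\log N\rceil,\qquad [K]=\operatorname{cap}(K)/b_N.$$
In every dimension $d\ge4$,
$$b_NN^{1-d/2}\to0,\qquad s_N\le Cb_N,\qquad b_N\le Cs_N^{d/2-1},$$
and
$$1\le\lambda(M)/\lambda(N)\le C(1+\log(N/M))\qquad(2\le M\le N).\tag{4}$$

**Lemma 4.** *For each $p<\infty$, $\|\operatorname{cap}S[0,N]\|_p\le C_pb_N$. Consequently, for all $v\ge0$ and $\varepsilon>0$,*
$$\|\operatorname{cap}S[0,v]\|_p\le C_p(1+v/N)\,b_N,\qquad \limsup_{N\to\infty}\|\operatorname{cap}S[0,\varepsilon N]\|_p/b_N\le C_p\varepsilon.$$

*Proof.* The first bound is trivial for $d\ge5$. For $d=4$, let $Y=\operatorname{cap}S[0,N]$. When the capacity of the range first reaches $y>0$, it is at most $y+1$. Subadditivity and the strong Markov property give
$$\mathbb P(Y\ge y+1+y')\le\mathbb P(Y\ge y)\,\mathbb P(Y\ge y').$$
Take $y'=2\mathbb EY$, iterate, and use (Q2). The other two bounds follow from subadditivity and from $b_{\varepsilon N}\sim\varepsilon b_N$. ∎

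Define the overlap $I(K,K')=\operatorname{cap}K+\operatorname{cap}K'-\operatorname{cap}(K\cup K')$.

**Lemma 5.** *The overlap is increasing in each argument, and*
$$\|e_K+e_{K'}-e_{K\cup K'}\|_{\ell^1}=I(K,K'),\qquad \|e_K-e_{K'}\|_{\ell^1}\le4\operatorname{cap}(K\triangle K').$$
*For fixed $R$, we have $\mathbb E_xI(K,S[0,RN])=o(b_N)$, uniformly in $x$ and in sets $K$ with $[K]\le R$.*

*Proof.* The identity holds because $e_{K\cup K'}\le e_K+e_{K'}$ pointwise. Since $I(K,K')\le\operatorname{cap}K'$, it gives $\|e_{K\cup K'}-e_K\|_{\ell^1}\le2\operatorname{cap}(K'\setminus K)$. The stated inequality follows.

By (Q1) and inclusion–exclusion,
$$I(K,K')=\lim_{|y|\to\infty}\mathbb P_y(S\text{ hits both }K\text{ and }K')/g(y).$$
So $I$ is increasing and subadditive in each argument. Applying the Markov property at whichever set is hit first gives
$$I(K,K')\le2\sum_{z,z'}e_K(z)\,g(z-z')\,e_{K'}(z').$$
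Take $K'=S[\varepsilon N,RN]$. The set $K'-S_{\varepsilon N}$ is independent of $S_{\varepsilon N}$, and $\mathbb E_xg(S_{\varepsilon N}+w)\le C(\varepsilon N)^{1-d/2}$ for all $w$. Hence
$$\mathbb E_xI(K,S[0,RN])\le\mathbb E\operatorname{cap}S[0,\varepsilon N]+C_R(\varepsilon N)^{1-d/2}b_N^2.$$
Divide by $b_N$, let $N\to\infty$, and then let $\varepsilon\to0$. ∎

Put $c_v(K)=\sum_{z\in K}\mathbb P_z(S[1,v]\cap K=\emptyset)$. This decreases to $\operatorname{cap}K$ as $v\to\infty$. By time reversal, $c_v(K)=\sum_y\mathbb P_y(H_K=v)$.

**Lemma 6.** *For every finite $K$, every $N\ge2$ and every integer $s\ge1$,*
$$s\,c_s(K)\le\sum_{v<s}c_v(K)\le C\operatorname{cap}(K)\big(s+(1+[K])s_N\big).\tag{5}$$
*If $[K]$ stays bounded and $s/s_N\to\infty$, then $c_s(K)=(1+o(1))\operatorname{cap}K$.*

*Proof.* Let $r\ge1$ be an integer. If $H_K<s$ and the walk avoids $K$ from time $H_K+r$ on, then its last visit to $K$ occurs before time $s+r$. Sum over all starting points and use (Q1) and (2):
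$$\big(1-C_0r^{1-d/2}\operatorname{cap}K\big)\sum_{v<s}c_v(K)\le(s+r)\operatorname{cap}K.$$
For $r\ge s_N$ we have $C_0r^{1-d/2}\operatorname{cap}K\le C_1[K]s_N/r$. Take $r=\lceil(1+2C_1[K])s_N\rceil$ for (5), and $r=\lceil\sqrt{s\,s_N}\rceil$ for the last assertion. ∎

## 4. The equilibrium measure of a branch

Define finite measures on $\mathbb R^d$ by
$$\hat e_K=\frac1{b_N}\sum_ze_K(z)\,\delta_{z/\sqrt N},\qquad \hat\ell_v=\frac1N\sum_{j<v}\delta_{S_j/\sqrt N},\qquad \ell_t=\int_0^t\delta_{B_r}\,dr.$$
Let $\|\cdot\|_{BL}$ be the bounded-Lipschitz norm. It metrizes weak convergence of finite positive measures and is bounded by the total variation norm.

**Proposition 7.** *If $v/N\to t\in(0,\infty)$, then $\|\hat e_{\gamma_v}-\hat\ell_v\|_{BL}\to0$ in probability.*

*Proof.* **Step 1: $\mathbb EF(\gamma_v)\sim\lambda(v)$.** Replacing $V$ by $V'$ changes each of $\alpha$ and $\beta$ by at most $\operatorname{hit}(V\triangle V')$.

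Let $d\ge5$. By (Q3), with probability tending to $1$ we have $\gamma_v\triangle\gamma_\infty\subset S[v/2,\infty)$. Also $\mathbb E\operatorname{hit}(S[v/2,\infty))\le Cv^{2-d/2}\to0$, by summing $\mathbb Eg(S_i)\le C_0i^{1-d/2}$. This proves the claim.

Let $d=4$, $j=\lfloor\frac12\log v\rfloor$ and $w=\lceil\sqrt j\rceil$. By standard exit-time and return estimates, and by (Q5), the following hold outside an event of probability $o(1/j)$:

- $\sigma_{j-w}\le v\le\sigma_{j+w}$;
- after time $\sigma_{j-w}$ the walk never enters the ball $\{|x|<e^{j-2w}\}$;
- $\operatorname{hit}(S[\sigma_{j-2w},\sigma_{j+w}])\le Cwj^{-1}\log^4j\le j^{-2/5}$, for large $j$.

The initial segment of $\gamma_{\sigma_{j-w}}$ before its first exit from that ball is then never erased. For $u\ge\sigma_{j-w}$, every other vertex of $\gamma_u$ lies in $S[\sigma_{j-2w},u]$. Thus $\operatorname{hit}(\gamma_v\triangle\gamma_{\sigma_j})\le j^{-2/5}$. Since $\alpha\le\beta$,
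$$|F(\gamma_v)-F(\gamma_{\sigma_j})|\le3j^{-2/5}\big(\beta(\gamma_{\sigma_j})+j^{-2/5}\big)^2.$$
By (Q5), the right side has mean $O(j^{-16/15})$. As $F\le1$, we get $\mathbb EF(\gamma_v)\sim\pi^2/(24j)\sim\lambda(v)$.

**Step 2: $\mathbb E\operatorname{cap}\gamma_N\sim b_N$.** For finite $V\ni0$,
$$\operatorname{cap}V-\operatorname{cap}(V\setminus\{0\})=\alpha(V)\beta(V).\tag{6}$$
Indeed, by (Q1) both sides equal the limit of $\mathbb P_y(S\text{ hits }0\text{ but not }V\setminus\{0\})/g(y)$.

Call a time $v$ *retained* if $S[v+1,\infty)\cap\gamma_v=\emptyset$. At the successive retained times, $\gamma_v$ runs through the successive initial segments of $\gamma_\infty$. Let $\eta$ be the set of points $S_v$ with $v\le N$ retained.

Given $S[0,v]$, the time $v$ is retained with probability $\alpha(\gamma_v-S_v)$. By (Q4), the set $\gamma_v-S_v$ has the same law as the set $\gamma_v$. Summing the increments (6) therefore gives
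$$\mathbb E\operatorname{cap}\eta=\sum_{v\le N}\mathbb EF(\gamma_v)\sim b_N.$$
We have $\eta\subset\gamma_N$. If $[(1-\varepsilon)N,N]$ contains a cut time, then $\gamma_N\setminus\eta\subset S[(1-\varepsilon)N,N]$. By (Q3) and Lemma 4, $\mathbb E\operatorname{cap}(\gamma_N\setminus\eta)=o(b_N)$.

**Step 3: $\operatorname{cap}(\gamma_v)/b_v\to1$ in probability.** Fix $J$, and put $L_i=\mathrm{LE}(S[(i-1)v/J,iv/J])$ for $1\le i\le J$. With probability tending to $1$, each of these time intervals contains a cut time within $\varepsilon v$ of each of its ends. Then $\gamma_v\triangle\bigcup_iL_i$ is covered by $2J$ prescribed pieces of the walk, each of duration at most $\varepsilon v+1$. Since $\varepsilon$ is arbitrary, Lemma 4 gives
$$\operatorname{cap}\Big(\gamma_v\triangle\bigcup_iL_i\Big)\big/b_v\to0\quad\text{in probability}.\tag{7}$$

The variables $J\operatorname{cap}(L_i)/b_v$ are independent, and their means tend to $1$. For large $v$ their variances are bounded by a constant independent of $J$. Put $\xi_v=\operatorname{cap}(\gamma_v)/b_v$. Subadditivity, (7) and Chebyshev's inequality give
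$$\limsup_v\mathbb P(\xi_v>1+\varepsilon)\le C/(J\varepsilon^2).$$
As $J$ is arbitrary and $\xi_v$ is bounded in $L^2$, we get $\mathbb E(\xi_v-1)_+\to0$. Together with $\mathbb E\xi_v\to1$, this gives $\mathbb E|\xi_v-1|\to0$.

**Step 4.** By Lemma 5,
$$\Big\|e_{\gamma_v}-\sum_ie_{L_i}\Big\|_{\ell^1}\le4\operatorname{cap}\Big(\gamma_v\triangle\bigcup_iL_i\Big)+\sum_{i=1}^{J-1}I\big(S[0,iv/J],S[iv/J,v]\big).$$
This is $o(b_N)$ in probability, by (7), the Markov property, and Lemmas 4 and 5.

The measure $\hat e_{L_i}$ is carried by the $i$th rescaled piece of the walk, and its mass tends to $t/J$ in probability by Step 3. The same is true of the corresponding part of $\hat\ell_v$. So, up to an error tending to $0$ in probability, $\|\hat e_{\gamma_v}-\hat\ell_v\|_{BL}$ is at most $t$ times the largest diameter of a rescaled piece. By Donsker's theorem, that diameter tends to $0$ in probability as $N\to\infty$ and then $J\to\infty$. ∎

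We now attach a branch to a given set. Define the finite measure on paths
$$Q_K^v=\frac1{b_N}\sum_{z\in K}\mathbb P_z\big(\,\cdot\,\cap\{S[1,v]\cap K=\emptyset\}\big).$$
Its mass is $c_v(K)/b_N$. If $s\le v$, then $Q_K^v\le Q_K^s$. Under $Q^s_K$, the path after time $s$ is an unconditioned walk.

**Proposition 8.** *Suppose $K=K_N$ satisfies $|K|=O(N)$ and $\hat e_K\to\nu$ weakly. Fix $t>0$ and let $v=\lfloor tN\rfloor$. Then the image of $Q_K^v$ under*
$$\big((S_{rN}/\sqrt N)_{r\le t},\ \hat e_{K\cup\gamma_v}\big)$$
*converges weakly to the image of $\mathbb P_\nu=\int\nu(dz)\,\mathbb P_z$ under $\big((B_r)_{r\le t},\ \nu+\ell_t\big)$.*

*Proof.* We first treat the path. Let $s'=\lceil N/\sqrt{\log N}\rceil$. By Lemma 6, $Q_K^{s'}-Q_K^v$ has mass $o(1)$. For the same reason, the starting distribution of $Q_K^{s'}$ is within $o(1)$ of $e_K/b_N$ in total variation. The Gaussian maximal inequality gives
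$$Q_K^{s'}\Big(\max_{j\le s'}|S_j-S_0|>\varepsilon\sqrt N\Big)\le\frac{C|K|}{b_N}\,e^{-c\varepsilon^2\sqrt{\log N}}\to0,$$
because $|K|/b_N=O(\log N)$. Donsker's theorem, applied after time $s'$, gives convergence of the path. Joint convergence of $\hat\ell_v$ to $\ell_t$ follows.

It remains to prove that
$$\|\hat e_{K\cup\gamma_v}-\hat e_K-\hat\ell_v\|_{BL}\to0\quad\text{in }Q_K^v\text{-measure}.\tag{8}$$
Fix $\delta\in(0,1)$, and let $s=\lceil\delta s_N\rceil$ and $L=\mathrm{LE}(S[s,v])$. By (5), $Q_K^s$ has mass at most $C/\delta$. Proposition 7 and Lemma 5, applied to the walk after time $s=o(N)$, show that
$$\|\hat e_L-\hat\ell_v\|_{BL}\to0\quad\text{and}\quad I(K,L)/b_N\to0\qquad\text{in }Q_K^s\text{-measure}.$$

Next we compare $L$ with $\gamma_v$. Fix a small $\varepsilon>0$ and condition on $S[0,s]$. By (2), the probability that $S[s+\varepsilon N,\infty)$ meets $S[0,s]$ is at most $C(s+1)(\varepsilon N)^{1-d/2}=o(1)$. By (Q3), the walk $S_{s+\cdot}$ has a cut time in $[\varepsilon N,2\varepsilon N]$ with probability $1-o(1)$.

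Outside these two exceptional events, this cut time is also a cut time of the whole path. Hence $L\triangle\gamma_v\subset S[0,s+2\varepsilon N]$. Since $\varepsilon$ is arbitrary, Lemma 4 gives $\operatorname{cap}(L\triangle\gamma_v)\le s+o(b_N)$ in $Q_K^s$-measure.

By Lemma 5, the norm in (8) is therefore at most $4s/b_N+\delta\le C\delta$ outside a set of $Q_K^s$-measure $o(1)$. Since $Q_K^v\le Q_K^s$ and $\delta$ is arbitrary, (8) follows. ∎

## 5. Moments

### 5.1 Rooted forests

Let $K\subset A\subset\mathbb Z^d$ be finite and let $q\in[0,1)$. Consider the walk that is sent to $\partial$ with probability $q$ at each step, and also when it leaves $A$. Run Wilson's algorithm for this walk with roots $K\cup\{\partial\}$. Let $T_K=T_K^{A,q}$ be the set of vertices whose root lies in $K$, including $K$ itself.

A spanning forest rooted at $\{x,\partial\}$ is the same thing as a two-component forest whose floating component contains $x$. So $T_{\{x\}}^{A_n,0}$ has the law of $\Sigma_n$ given $x\in\Sigma_n$.

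For fixed $K$, these sets can be coupled so that
$$T_K^{A,q}\subset T_K^{A',q'}\qquad\text{whenever }A\subset A'\text{ and }q\ge q'.\tag{9}$$
To see this, use common stacks of uniformly chosen arrows, each carrying a uniform mark in $[0,1]$. In the system $(A,q)$, redirect an arrow to $\partial$ if it leaves $A$ or has mark below $q$. The cycles popped in $(A,q)$ can be popped in the same order in $(A',q')$. A directed path to $K$ that is then visible in the first system is visible in the second, and it is never popped later. This proves (9).

We define $T_K^{\mathbb Z^d,q}$ as the increasing union over finite $A$. Having a given finite size is a local event, so $|T_{\{0\}}^{\mathbb Z^d,0}|$ has the law of $|\mathfrak T|$.

Let $A$ be finite. Let $\phi\ge0$ be a function on vertices and $\Theta\ge0$ a function on sets, and put $\bar\Theta(K)=\mathbb E\,\Theta(T_K)$. Then
$$\mathbb E\Big[\Theta(T_K)\sum_{y\in T_K}\phi(y)\Big]=\sum_{v\ge0}(1-q)^v\sum_{z\in K}\mathbb E_z\big[\phi(S_v)\,\bar\Theta(K\cup\gamma_v);\ S[1,v]\subset A\setminus K\big].\tag{10}$$
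The term $v=0$ accounts for $y\in K$. For $y\notin K$, start Wilson's algorithm at $y$. Given that the first branch is a path $\gamma$ ending in $K$, the set $T_K$ has the law of $T_{K\cup\gamma}$. Reversing the part of the walk inside $A\setminus K$ by (Q4) gives (10).

Let $g_{A,q}$ be the Green function of the killed walk. Take $K=\{x\}$ in (10), and decompose a path from $x$ at its last visit to $x$. This gives
$$g_{A,q}(x,x)\,\mathbb E\Big[\Theta(T_{\{x\}})\sum_{y\in T_{\{x\}}}\phi(y)\Big]=\sum_{v\ge0}(1-q)^v\,\mathbb E_x\big[\phi(S_v)\,\bar\Theta(\gamma_v);\ S[0,v]\subset A\big].\tag{11}$$

For $\phi=1$ and $\Theta(T)=|T|^k$, both identities extend to $A=\mathbb Z^d$ by monotone convergence. For $\phi=1$ and $\Theta(T)=e^{-h|T|}$ with $h>0$, (11) extends by dominated convergence. Here we use $|T_{\gamma_v}|\ge|S_v-x|$ and $\sum_yg(y)e^{-h|y|}<\infty$.

### 5.2 The limiting recursion

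We treat two settings together.

- **Bounded:** $N=n^2$, $A=A_n$, $q=a=0$, and $f$ is as in Theorem 1.
- **Massive:** $A=\mathbb Z^d$, $D=\mathbb R^d$, $f=1$, and $q=a/N$ for a fixed $a>0$.

In both settings, for large $N$,
$$(1-q)^v\,\mathbb P_x(S[0,v]\subset A)\le Ce^{-cv/N}.\tag{12}$$

Put $\mathcal G\phi(x)=\int_0^\infty e^{-at}\,\mathbb E_x[\phi(B_t);t<\tau]\,dt$, and define $u_j$ by (1). The formal power series $U=\sum_{j\ge1}u_j\theta^j/j!$ satisfies $U=\mathcal G(\theta f+U^2/2)$. For a finite measure $\nu$ on $\overline D$, define $\mathcal M_k(\nu)$ by
$$\sum_{k\ge0}\mathcal M_k(\nu)\,\theta^k/k!=e^{\nu(U)}.$$

Differentiating in $\theta$ gives $U'=\mathcal G(f+UU')$. Since $U$ has no constant term, this equation can be iterated. The Markov property identifies the resulting series as
$$U'(x)=\int_0^\infty e^{-at}\,\mathbb E_x\big[f(B_t)\,e^{\ell_t(U)};\ t<\tau\big]\,dt.$$
Comparing coefficients here and in $(e^{\nu(U)})'=\nu(U')e^{\nu(U)}$ gives
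$$u_j(x)=\int_0^\infty e^{-at}\,\mathbb E_x\big[f(B_t)\,\mathcal M_{j-1}(\ell_t);\ t<\tau\big]\,dt,\tag{13}$$
$$\mathcal M_k(\nu)=\int_0^\infty e^{-at}\,\mathbb E_\nu\big[f(B_t)\,\mathcal M_{k-1}(\nu+\ell_t);\ t<\tau\big]\,dt.\tag{14}$$

### 5.3 Convergence

Put
$$X_K=\frac1{Nb_N}\sum_{y\in T_K}f(y/\sqrt N),\qquad \mathcal M_k^N(K)=\mathbb E[X_K^k].$$

**Proposition 9.** *In either setting, the following hold for each $k\ge0$.*

*(i) For all large $N$ and all finite $K\subset A$, $\ \mathcal M_k^N(K)\le C_k(1+[K])^{2k}$.*

*(ii) If $K_N\subset A$, $|K_N|=O(N)$ and $\hat e_{K_N}\to\nu$ weakly, then $\mathcal M_k^N(K_N)\to\mathcal M_k(\nu)$.*

*Proof.* We use induction on $k$; the case $k=0$ is trivial. By (10), $\mathcal M_k^N(K)=N^{-1}\sum_{v\ge0}\Gamma_v$, where
$$\Gamma_v=(1-q)^v\,Q_K^v\big[f(S_v/\sqrt N)\,\mathcal M_{k-1}^N(K\cup\gamma_v);\ S[0,v]\subset A\big].$$

For $v<s_N$ we have $[K\cup\gamma_v]\le[K]+C$. The induction hypothesis and (5) give
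$$\frac1N\sum_{v<s_N}\Gamma_v\le C(1+[K])^{2k}\,\frac{s_N}N.\tag{15}$$

For $v\ge s_N$, bound $Q_K^v$ by $Q_K^{s_N}$, whose mass is at most $C(1+[K])^2$ by (5). Also
$$[K\cup\gamma_v]\le[K]+C+\operatorname{cap}(S[s_N,v])/b_N.$$
Apply Cauchy–Schwarz, Lemma 4 and (12) to the unconditioned walk after time $s_N$. This gives
$$\Gamma_v\le C(1+[K])^{2k}(1+v/N)^{2k-2}e^{-cv/N}.\tag{16}$$
Together, (15) and (16) prove (i). The same argument bounds $Q_K^v[\mathcal M^N_{k-1}(K\cup\gamma_v)^2]$ when $v\ge s_N$ and both $[K]$ and $v/N$ are bounded.

For (ii), fix $t>0$ with $\mathbb P_\nu(\tau=t)=0$; this excludes only countably many $t$. Let $v=\lfloor tN\rfloor$. We claim that $\Gamma_v$ converges to the integrand in (14). If $\nu=0$, this follows from the second-moment bound just noted, since the mass of $Q_K^v$ tends to $0$.

If $\nu\ne0$, normalize the measures and use a Skorokhod representation of Proposition 8. The rescaled walk determines the set $K_N\cup\gamma_v$, which has $O(N)$ vertices. At time $\tau$, Brownian motion immediately enters the complement of $\overline D$, by the exterior cone condition. So the indicator of $S[0,v]\subset A$ converges almost surely to that of $t<\tau$.

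On $\{t<\tau\}$, the induction hypothesis gives $\mathcal M^N_{k-1}(K_N\cup\gamma_v)\to\mathcal M_{k-1}(\nu+\ell_t)$ almost surely. The second-moment bound gives uniform integrability, which proves the claim. Now (14), (15), (16) and dominated convergence in $t$ prove (ii). ∎

**Proof of Theorem 1.** Work in the bounded setting. By (11), for $y\in A$,
$$b_N\,g_A(y,y)\,\mathbb E[X_{\{y\}}^j]=\frac1N\sum_{v\ge0}\mathbb E_y\big[f(S_v/n)\,\mathcal M_{j-1}^N(\gamma_v);\ S[0,v]\subset A\big].\tag{17}$$
By Proposition 9(i), Lemma 4 and (12), the $v$th expectation is at most $Ce^{-cv/N}$. In particular, (17) is bounded uniformly in $y$.

Let $y=x_n$ with $x_n/n\to x\in D$, and let $v=\lfloor tN\rfloor$. By Proposition 7 and Donsker's theorem, the rescaled walk and $\hat e_{\gamma_v}$ converge jointly to $(B,\ell_t)$. Arguing as in the proof of Proposition 9(ii), we find that (17) converges to the right side of (13), which is $u_j(x)$. Since $g_A(x_n,x_n)\to g(0)$, this is the second assertion of the theorem.

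For the first assertion, (3) gives
$$\mathbb E[\Sigma_n(f)^k]=\frac{2+o(1)}{|A|}\sum_{y\in A}f(y/n)\,g_A(y,y)\,(Nb_N)^{k-1}\,\mathbb E[X_{\{y\}}^{k-1}].$$
Apply bounded convergence to (17), and note that $N^{k-1}b_N^{k-2}=\lambda(n^2)^{k-2}n^{4k-6}$. ∎

## 6. The tail

For $h>0$ put
$$\Phi_h^q(K)=\mathbb E\exp\big(-h|T_K^{\mathbb Z^d,q}|\big),\qquad \Psi_q(h)=g_{\mathbb Z^d,q}(0,0)\,\big(1-\Phi_h^q(\{0\})\big).$$
By (9), $\Phi_h^0\le\Phi_h^q$ and $\Psi_q\le\Psi_0$. Since $\mathfrak T$ is finite, $\Psi_q(0+)=0$. By (11),
$$\Psi_q'(h)=\sum_{v\ge0}(1-q)^v\,\mathbb E\,\Phi_h^q(\gamma_v).\tag{18}$$
From now on $h$ is small, and $N=N(h)$ is the large number defined by $hNb_N=1$.

In the massive setting $aU=\theta+U^2/2$, so $U=a-\sqrt{a^2-2\theta}$. Thus $e^{\nu(U)}$ is the moment generating function of an inverse Gaussian law, which is determined by its moments. By Proposition 9(ii), $X_{K_N}$ converges to this law.

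Apply this to $K_N=\gamma_{tN}$, using Proposition 7 and a Skorokhod representation. Since $\ell_t$ has mass $t$, we obtain, for all $a,t,\theta>0$,
$$\mathbb E\,\Phi_{\theta h}^{a/N}(\gamma_{tN})\to\exp\Big(-t\big(\sqrt{a^2+2\theta}-a\big)\Big).\tag{19}$$

To remove the killing, we must show that large $v$ contribute little to (18). This is the purpose of the next two lemmas. The first uses a Poisson set of marked vertices, like the ghost field of percolation theory.

**Lemma 10.** *For every nonempty finite $K$, $\ \Phi_h^0(K)\le C[K]^{-3/2}$.*

*Proof.* Fix an integer $M\ge2$ and let $q=1/M$. Let $\omega$ be a walk on $\mathbb Z^d$ killed with probability $q$ at each step. For finite $V$ put
$$\Lambda(V)=\sum_y\mathbb P_y(\omega\cap V\ne\emptyset)=\mathbb E_0|V-\omega|=\sum_{v\ge0}(1-q)^vc_v(V),$$
where $V-\omega$ is the difference set.

Since $c_v$ decreases to the capacity,
$$M\operatorname{cap}V\le\Lambda(V)\le C\sum_{v<M}c_v(V)\le CM\operatorname{cap}(V)\big(1+\operatorname{cap}(V)/b_M\big).$$
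The last step is (5) with $M$ in place of $N$. Applying Lemma 4 conditionally on the lifetime of $\omega$, we get
$$\|\Lambda(\omega)\|_2\le CMb_M.\tag{20}$$
We also have
$$\mathbb E_0|K-\omega|^2\le2\Lambda(K)^2.\tag{21}$$
Indeed, $|K-\omega|$ counts the translates of $K$ hit by $\omega$. In each pair of such translates, consider one that is hit first. From its hitting time onward, the expected number of translates hit is $\Lambda(K)$, by the strong Markov property.

Now fix a finite $A\supset K$. Take a Poisson process of killed walks with intensity $h\sum_{y\in A}\mathbb P_y$, ordered by independent uniform labels. Use these walks, in that order, in Wilson's algorithm for $T_K^{A,q}$. Each is stopped when it is killed, leaves $A$, or hits the current forest. Complete the forest with fresh walks.

The law of the resulting forest does not depend on the ordered list of starting points. Hence
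$$\Phi_h^0(K)\le\mathbb E\,e^{-h|T_K^{A,q}|}=\mathbb P\big(\text{no Poisson walk starts in }T_K^{A,q}\big).$$

Call a Poisson walk *good* if it hits $K$ before leaving $A$. The number of good walks is Poisson with mean $h\Lambda_A$, where $\Lambda_A\uparrow\Lambda(K)$ as $A\uparrow\mathbb Z^d$. The walks that are not good form an independent Poisson process.

If the first good walk meets no walk that is not good, then it reaches $K$ in the algorithm, so it starts in $T_K^{A,q}$. Given that the first good walk is $\omega$, it meets such a walk with probability at most $h\Lambda(\omega)$. Since $\Lambda$ is translation invariant,
$$\Phi_h^0(K)\le e^{-h\Lambda_A}+\frac h{\Lambda_A}\,\mathbb E_0\big[|K-\omega|\,\Lambda(\omega)\big].$$
Let $A\uparrow\mathbb Z^d$, and apply Cauchy–Schwarz with (20) and (21):
$$\Phi_h^0(K)\le e^{-hM\operatorname{cap}K}+ChMb_M.\tag{22}$$

Write $w=[K]$; we may assume $w\ge1$. If $Nw^{-4/5}\ge2$, take $M=\lfloor Nw^{-4/5}\rfloor$. By (4), the right side of (22) is at most
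$$e^{-w^{1/5}/2}+Cw^{-8/5}(1+\log w)\le Cw^{-3/2}.$$
Otherwise $h|T_K|\ge h\operatorname{cap}K=w/N\ge w^{1/5}/2$, and the bound is immediate. ∎

**Lemma 11.** *Let $\mathcal N_M=\{v\ge0:\operatorname{cap}\gamma_v\le b_M\}$. Then $\mathbb E|\mathcal N_M\cap[3M,\infty)|=o(M)$ as $M\to\infty$. In particular, $\mathbb E|\mathcal N_M|\le4M$ for large $M$.*

*Proof.* Let $\gamma$ be a finite self-avoiding path with $\operatorname{cap}\gamma\le b_M$. Start $S$ at its endpoint, and write $\oplus$ for concatenation. We claim that there are $\varepsilon_M\to0$, independent of $\gamma$, such that
$$\mathbb P\big(\operatorname{cap}\mathrm{LE}(\gamma\oplus S[0,v])\le b_M\text{ for some }v\ge3M\big)\le\varepsilon_M.\tag{23}$$

Fix a small $\varepsilon>0$. By (2) and (Q3), the following hold with probability $1-o(1)$, uniformly in $\gamma$:

- $S[M,\infty)$ avoids $\gamma$;
- $S$ has cut times $c\in[M,(1+\varepsilon)M]$ and $c'\in[(3-\varepsilon)M,3M]$.

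Then $c$ and $c'$ are also cut times of the concatenated path. So every loop-erasure in (23) contains $\mathrm{LE}(S[c+1,c'])$. The capacity of this set is at least
$$\operatorname{cap}\mathrm{LE}(S[M,3M])-\operatorname{cap}S[M,(1+\varepsilon)M]-\operatorname{cap}S[(3-\varepsilon)M,3M].$$
By Proposition 7, the first term is $(2+o(1))b_M$ in probability. By Lemma 4, the whole expression exceeds $b_M$ with probability at least $1-C\varepsilon-o(1)$. This proves (23).

The process $(\gamma_v)$ is a Markov chain, since $\gamma_{u+v}=\mathrm{LE}(\gamma_u\oplus S[u,u+v])$. Put $\rho_0=0$, and let $\rho_{i+1}$ be the first element of $\mathcal N_M$ that is at least $\rho_i+3M$. By (23), $\mathbb P(\rho_i<\infty)\le\varepsilon_M^i$. Therefore
$$\mathbb E|\mathcal N_M\cap[3M,\infty)|\le(3M+1)\sum_{i\ge1}\varepsilon_M^i=o(M).\qquad∎$$

**Proof of Theorem 2.** We first show that
$$\Psi_0(h)\sim\sqrt2\,hN(h)\qquad(h\downarrow0).\tag{24}$$
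Note that $N(h)\sim(h\lambda(h^{-1/2}))^{-1/2}$, so $\int_0^hN(h')\,dh'\sim2hN(h)$.

*Lower bound.* Fix $a>0$. By (18), (19) and dominated convergence,
$$\frac{\Psi_0(h)}{hN}\ge\frac{\Psi_{a/N}(h)}{hN}=\int_0^1\frac{\Psi'_{a/N}(\theta h)}N\,d\theta\ \longrightarrow\ \int_0^1\frac{d\theta}{\sqrt{a^2+2\theta}}=\sqrt{a^2+2}-a.$$
Now let $a\downarrow0$.

*Upper bound.* Fix $R\ge1$ and put $M_i=2^iRN$. By (4), $b_{M_i}/b_N\ge c(2^iR)^{5/6}$. So if $v\notin\mathcal N_{M_i}$, Lemma 10 gives $\Phi_h^0(\gamma_v)\le C(2^iR)^{-5/4}$.

Every $v$ lies either in $\mathcal N_{M_0}$ or in some $\mathcal N_{M_{i+1}}\setminus\mathcal N_{M_i}$. Hence Lemma 11 gives
$$\sum_{v\ge3RN}\mathbb E\,\Phi_h^0(\gamma_v)\le o(N)+C\sum_{i\ge0}M_{i+1}(2^iR)^{-5/4}\le\big(CR^{-1/4}+o(1)\big)N.$$

For fixed $t>0$, use $\Phi_h^0\le\Phi_h^{a/N}$ and (19), and then let $a\downarrow0$. This gives $\limsup\mathbb E\,\Phi_h^0(\gamma_{tN})\le e^{-\sqrt2\,t}$. By (18) and the reverse Fatou lemma on $[0,3R]$,
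$$\limsup_{h\downarrow0}\frac{\Psi_0'(h)}{N(h)}\le\frac1{\sqrt2}+CR^{-1/4}.$$
Let $R\to\infty$ and integrate in $h$. This completes the proof of (24).

Equation (24) says that
$$\mathbb E\big[1-e^{-h|\mathfrak T|}\big]\sim\frac1{g(0)}\sqrt{\frac{2h}{\lambda(h^{-1/2})}}.$$
We now apply Karamata's Tauberian theorem in the following form [BGT, Corollary 8.1.7]. If $Y\ge0$, $\mathcal L$ is slowly varying, and $\mathbb E[1-e^{-hY}]\sim h^{1/2}\mathcal L(1/h)$, then $\mathbb P(Y\ge m)\sim\mathcal L(m)/\sqrt{\pi m}$. This proves the first assertion.

For the second assertion, (3), (9) and bounded convergence give, for each $j\ge1$,
$$\mathbb P(|\Sigma_n|=j)=\frac1j\sum_{x\in A_n}\mathbb P(x\in\Sigma_n)\,\mathbb P\big(|T_{\{x\}}^{A_n,0}|=j\big)\ \longrightarrow\ \frac{2g(0)}j\,\mathbb P(|\mathfrak T|=j).$$
By (3), $\mathbb E|\Sigma_n|$ is bounded, so these limits form a probability distribution. This is the law of $Z$. Finally, by the first assertion,
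$$\mathbb P(Z\ge m)=2g(0)\Big(\frac{\mathbb P(|\mathfrak T|\ge m)}m-\int_m^\infty\frac{\mathbb P(|\mathfrak T|>x)}{x^2}\,dx\Big)\sim\frac{2g(0)}3\cdot\frac{\mathbb P(|\mathfrak T|\ge m)}m.\qquad∎$$

**Proof of Corollary 3.** In a finite box $A\ni0$, the avalanche decomposes into waves $W_1,W_2,\dots$, and the number of topplings is $\sum_i|W_i|$. The bijection between waves and two-component forests [IKP, JR] gives, for every $\phi\ge0$,
$$\mathbb E\sum_i\phi(|W_i|)=\frac{g_A(0,0)}{2d}\,\mathbb E\,\phi\big(|T_{\{0\}}^{A,0}|\big).$$
Take $\phi(x)=\min(1,x/m)$, which is increasing and subadditive. By (9) and Theorem 2, uniformly in $A$,
$$\mathbb P\Big(\sum_i|W_i|\ge m\Big)\le\frac{g(0)}{8m}\int_0^m\mathbb P(|\mathfrak T|>x)\,dx\le C\sqrt{\frac{\log m}m}.$$
Whether at least $m$ topplings occur depends only on the heights within distance $m$ of the origin. The bound therefore passes to the infinite-volume limit. ∎
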